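# Compressed sensing with a random deep ReLU prior from O(kd log d) measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Gaussian ReLU generator with latent dimension $k$ and depth $d$. We give a polynomial-time algorithm that stably recovers every latent vector from $O(kd\log 2d)$ Gaussian measurements, provided every layer has width at least $Ckd^2\log 2d$. No expansion between layers is needed, and the number of measurements does not depend on the widths. Earlier efficient guarantees either required concentration to accuracy $d^{-90}$ or were exponential in $d$. We also determine, up to a factor $\log 2d$, when stable recovery is possible without computational limits.

## 1. Introduction

Let $n_0=k$ and $n_{d+1}=m$. For $1\le i\le d+1$, let $W_i\in\mathbb R^{n_i\times n_{i-1}}$ be independent matrices with i.i.d. $N(0,1/n_i)$ entries. The measurement matrix is $A=W_{d+1}$. With $\sigma(t)=\sqrt2\max(t,0)$, put
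$$G_0(x)=x,\qquad G_i(x)=\sigma(W_iG_{i-1}(x))\quad(i\le d),\qquad F=G_{d+1}=AG_d .$$
The problem is to recover $x^*\in\mathbb R^k$ from the matrices and $y=F(x^*)+\xi$. The factor $\sqrt2$ only rescales the generator of [1] by $2^{d/2}$. All results below are quoted in our normalization.

### Previous results

- Building on Hand and Voroninski [2], Huang, Hand, Heckel and Voroninski [3] proved efficient recovery for $\|\xi\|\le cd^{-42}\|x^*\|$. They assume a weight distribution condition and a restricted isometry condition, both with accuracy $\epsilon\le cd^{-90}$.
- Daskalakis, Rohatgi and Zampetakis [1, Theorem 1.1] obtained this guarantee when $n_i\ge C\epsilon^{-2}\log(1/\epsilon)\,n_{i-1}$ and $m\ge \mathrm{poly}(1/\epsilon)\,kd\sum_i\log n_i$.
- Joshi, Li, Plan and Yılmaz [4] allowed contracting layers. They need $n_i\gtrsim5^ik$ and $m\gtrsim2^dk$, up to logarithms.
- Cocola [5] proved the best bounds polynomial in $d$ that I know of:
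$$n_i\ge C_\epsilon k\Big(1+\sum_{1\le j<i}\log\frac{en_j}{k}\Big),\qquad m\ge C_\epsilon k\sum_{j=1}^d\log\frac{en_j}{k}.$$
Here $C_\epsilon$ is polynomial in $1/\epsilon$, and again $\epsilon\le cd^{-90}$.
- Without an efficient algorithm, $O(kd\log n)$ measurements suffice for any ReLU generator of width $n$ [6]. The refined count $O(k\sum_j\log(en_j/k))$ and recent extensions are in [7].

### New results

Our conditions involve the widths and $m$ only through
$$\tau=\frac1m+\sum_{i=1}^d\frac1{n_i}.$$
Throughout, $c$ and $C$ are positive absolute constants, unless another dependence is stated.

**Theorem 1 (efficient recovery).** Suppose $kd\log(2d)\,\tau\le c$. There is a randomized algorithm such that, with probability at least $1-e^{-c/(d\tau)}$, the following holds simultaneously for all $x^*$ and all $\xi$ with $\|\xi\|\le cd^{-3/2}\|x^*\|$. For every $t\ge0$, its $t$-th output satisfies
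$$\|x_t-x^*\|\le 2^{-t}\|x^*\|+3\|\xi\| .$$
It uses $O(kd\log 2d+t)$ forward passes through the network and polynomially many other real-arithmetic operations.

If such a $\xi$ is independent of the matrices and of the algorithm's randomness, then $3\|\xi\|$ can be replaced by $C\sqrt{k\log(2d)/m}\,\|\xi\|$, at an additional failure probability of $(2d)^{-k}$.

In particular, it suffices that
$$m\ge Ckd\log 2d\qquad\text{and}\qquad n_i\ge Ckd^2\log 2d\quad(1\le i\le d).$$
For fixed depth this gives the optimal order $m=O(k)$, however large the output dimension is.

**Theorem 2 (statistical threshold).** Let $k\ge2$.

(a) If $k\log(2d)\,\tau\le c$, then with probability at least $1-e^{-c/\tau}$, all $x,x'$ satisfy
$$c\min\{\|x-x'\|,\ \|x\|/d\}\le\|F(x)-F(x')\|\le2\|x-x'\|.$$
Hence least squares has error at most $C\|\xi\|$ whenever $\|\xi\|\le c\|x^*\|/(3d)$.

(b) For any widths, the following holds with probability at least $1-e^{-k}$. If, for some $\delta>0$, a decoder has error at most $K\|\xi\|$ whenever $\|\xi\|\le\delta\|x^*\|$, then $K\ge\exp\big((k-1)\tau/4-1/2\big)$.

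Thus $m\ge Ck\log 2d$ and a common width $Ckd\log 2d$ suffice for stable recovery, and both are optimal up to the logarithm.

Theorem 1 requires one more factor of $d$ than Theorem 2, and I do not know whether this is necessary. It uses a new algorithm and makes no claim about the least-squares landscape. It also does not cover the very narrow first layers allowed in [4], or the large independent noise allowed in [5] when $m$ is huge.

### Method

A deep ReLU network contracts all angles to $O(1/d)$. The input angle survives only as a relative correction of order $1/d$ in the output angle. We estimate this correction by finite differences, averaged over about $d$ independent injections of noise into the first layer.

The main step, Proposition 7, shows that this averaging gains a factor $\sqrt d$, although all the evaluations share the same weights. Its proof uses a norm on arrays of angles that is stable under entrywise smooth functions. A local iteration then finishes the recovery. It rests on a uniform Jacobian estimate with no logarithms of the widths (Proposition 3).

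Several ingredients have precedents. The angle recursion appears in [2, 8], and martingales across layers in [9]. Counting neurons near their threshold and chaining Jacobians appear in [10, 11]. The use of sign symmetry follows [12]. Shrinking a smoothing radius is the idea of graduated optimization [13].

## 2. Probabilistic tools

Write $\hat x=x/\|x\|$, and recall that $\|\hat x-\hat x'\|\le2\|x-x'\|/\|x\|$. Let $\mathcal F_i$ be generated by $W_1,\dots,W_i$. We use standard facts about nets and the subexponential norm $\psi_1$ [14]. Note that $n_i\tau\ge1$.

**Sums.** Let $X_i=n_i^{-1}\sum_{j\le n_i}X_{ij}$ be $\mathcal F_i$-measurable. Suppose that, given $\mathcal F_{i-1}$, the $X_{ij}$ are independent and centered with $\psi_1$-norm at most $K$. Then $\mathbb E[e^{pX_i/K}\mid\mathcal F_{i-1}]\le e^{Cp^2/n_i}$ for $|p|\le cn_i$. The exponential maximal inequality gives, for $0<\lambda\le1$,
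$$\Pr\Big(\max_l\Big|\sum_{i\le l}X_i\Big|>K\lambda\Big)\le2e^{-c\lambda^2/\tau},\qquad \Pr\Big(|X_i|>\frac{K\lambda}{\sqrt{n_i\tau}}\Big)\le2e^{-c\lambda^2/\tau}.\tag{1}$$

**Products.** Let $Z_i$ be an $\mathcal F_i$-measurable average of $n_i$ nonnegative variables that, given $\mathcal F_{i-1}$, are independent with $\psi_1$-norm at most $C$. Suppose $\mathbb E[Z_i\mid\mathcal F_{i-1}]\le1$. Then
$$\mathbb E[Z_i^p\mid\mathcal F_{i-1}]\le e^{Cp^2/n_i}\qquad\text{for every }p>0.$$
For $p\le cn_i$, this follows from $Z^p\le e^{p(Z-1)}$. For larger $p$, Bernstein's inequality bounds the conditional $L^p$ norm by $2+Cp/n_i\le e^{C'p/n_i}$. Markov's inequality now gives
$$\Pr(Z_{j+1}\cdots Z_l>e^\lambda)\le e^{-c\lambda^2/\tau}\qquad\text{for every }\lambda>0.\tag{2}$$

## 3. Uniform control of Jacobians

For $i\le d$, neuron $(i,j)$ has *state* 1 at $x$ if $(W_iG_{i-1}(x))_j>0$, and state 0 otherwise. Let $D_i(x)$ be $\sqrt2$ times the diagonal matrix of states, and put
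$$J(x)=AD_d(x)W_d\cdots D_1(x)W_1.$$
Then $F(x)=J(x)x$. The states are piecewise constant along any segment, so
$$F(x')-F(x)=\int_0^1J(x+t(x'-x))(x'-x)\,dt.\tag{3}$$

**Proposition 3.** There is an absolute $c_*\in(0,1)$ with the following property. If $k\ge2$ and $k\log(2d)\tau\le c$, then with probability at least $1-e^{-c/\tau}$,
$$\|J(x)^TJ(x')-I\|\le\tfrac12\qquad\text{for all nonzero }x,x'\text{ with }\|\hat x-\hat x'\|\le c_*/d .$$
In particular, $\|J(x)\|\le3/2$, $F$ is 2-Lipschitz, and $\|F(x)\|\ge\|x\|/2$.

*Proof.* For a fixed set $\Sigma$ of at most $21k$ neurons, define $D_i(x;\Sigma)$ by reversing the states in $\Sigma$ and leaving all others unchanged. Let $J(x;\Sigma)$ be the corresponding product.

For any $\mathcal F_{i-1}$-measurable vector $a$,
$$\mathbb E\big[\|D_i(x;\Sigma)W_ia\|^2\mid\mathcal F_{i-1}\big]\le\|a\|^2.$$
If $G_{i-1}(x)\neq0$, equality holds by the sign symmetry of each row. Otherwise the bound follows from $21k\le n_i/2$. Symmetry also gives $\mathbb E(\sigma(\langle g,u\rangle)-\sigma(\langle g,u'\rangle))^2\le\|u-u'\|^2$ for standard Gaussian $g$.

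Thus (2) bounds the growth of an $\mathcal F_j$-measurable vector under the later factors of $J(x;\Sigma)$. It also bounds $\|P_l(x)-P_l(x')\|/\|x-x'\|$, where $P_l=W_lG_{l-1}$.

**Step 1: fixed points.** Fix a small absolute $\varepsilon>0$, a set $\Sigma$, and unit vectors $x,x',v$ with $\|x-x'\|\le2c_*/d$. Let $a_l$ and $a'_l$ be the images of $v$ under the first $l$ layers of $J(x)$ and $J(x';\Sigma)$. We claim that, with probability at least $1-8e^{-c/\tau}$, for all $l$,
$$\begin{gathered}\big|\|G_l(x)\|^2-1\big|\le\varepsilon,\qquad \big|\|a_l\|^2-1\big|\le\varepsilon,\\ \|G_l(x)-G_l(x')\|^2\le2\|x-x'\|^2,\qquad\|a_l-a_l'\|^2\le\varepsilon.\end{gathered}\tag{4}$$

Stop at the first violation. The first two squared norms are martingales, and the third is a supermartingale. For the fourth, consider a row $g/\sqrt{n_l}$ whose two states are $\iota,\iota'$. With $a=a_{l-1}$ and $a'=a'_{l-1}$,
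$$2(\iota\langle g,a\rangle-\iota'\langle g,a'\rangle)^2\le2\iota\langle g,a-a'\rangle^2+2\cdot\mathbf 1_{\iota\ne\iota'}\big(\langle g,a\rangle^2+\langle g,a'\rangle^2\big).$$
The first term on the right has mean $\|a-a'\|^2$.

For a neuron outside $\Sigma$, the event $\iota\neq\iota'$ has probability $\angle(G_{l-1}(x),G_{l-1}(x'))/\pi\le Cc_*/d$. It depends only on the direction of a two-dimensional projection of $g$. Given that direction, $\langle g,a\rangle^2$ has mean at most $2\|a\|^2$, and likewise for $a'$.

The total drift of the fourth process is therefore at most $Cc_*+Ck\tau$, which is at most $\varepsilon/2$ for small $c_*$ and $c$. Applying (1) to the four stopped, compensated processes proves (4).

**Step 2: few states change.** Let $s_0=\lfloor c_1/(k\tau)\rfloor$, with $c_1$ small enough that (4) survives a union bound over $e^{300ks_0}$ choices. By decreasing $c$, we may assume that $s_0/\log(2d)$ exceeds any prescribed constant.

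For each integer $s\ge s_0$, fix an $e^{-17s}$-net $\mathcal N_s$ of the sphere, of size at most $e^{18ks}$. Let $\pi_s$ be a nearest-point map onto it. Call layer $l\le d$ *$s$-narrow* if $n_l\le ke^{8s}$, and *$s$-wide* otherwise. The narrow layers contain at most $ke^{9s}$ neurons in total.

An *$s$-label* is a pair $(x,\Sigma)$, where $x\in\mathcal N_s$ and $\Sigma$ consists of at most $21k$ neurons in $s$-narrow layers. There are at most $e^{207ks}$ labels.

Impose (4) for all $x\in\mathcal N_{s_0}$, all $s_0$-labels $(x',\Sigma)$ with $\|x-x'\|\le2c_*/d$, and all $v$ in a $1/4$-net. The further events imposed at scale $s$ will fail with probability at most $Ce^{-ks}$. These probabilities sum to at most $e^{-c/\tau}$.

By (2), we may impose $\|P_l(x)-P_l(x')\|\le e^s\|x-x'\|$ for all $l$, $x\in\mathcal N_s$ and $x'\in\mathcal N_{s+1}$. Summing over scales gives, for every unit $x$,
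$$\|P_l(x)-P_l(\pi_sx)\|\le e^{-15s}.\tag{5}$$
Together with (4), this gives $\|G_l(x)\|\ge1/2$ on the whole sphere.

Call neuron $(l,j)$ *marginal* at $x\in\mathcal N_s$ if $\|G_{l-1}(x)\|\ge1/2$ and $\sqrt{n_l}\,|P_l(x)_j|\le e^{-10s}$. Conditioning layer by layer, any $q$ given neurons are all marginal with probability at most $(2e^{-10s})^q$. Hence at least $q$ out of $n$ given neurons are marginal with probability at most $(6ne^{-10s}/q)^q$.

Apply this with $q=20k$ to all narrow layers together, and with $q=\lceil20n_le^{-8s}\rceil$ to each wide layer. Each probability is at most $e^{-20ks}$, so we can take a union bound over $\mathcal N_s$ and the layers.

By (5), at most $n_le^{-10s}$ nonmarginal neurons of layer $l$ change state between $\pi_sx$ and $x$. Consequently, for every unit $x$, the states at $x$ and $\pi_sx$ differ in

- at most $21k$ neurons in all $s$-narrow layers together;
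- at most $21n_le^{-8s}$ neurons in each $s$-wide layer $l$.

**Step 3: chaining.** Let $D_l^s=D_l(x)$ in $s$-narrow layers and $D_l^s=D_l(\pi_sx)$ in $s$-wide layers. By Step 2, the resulting product $J^s(x)$ equals $J(\pi_sx;\Sigma)$ for some $s$-label. For large $s$ every layer is narrow, so $J^s(x)=J(x)$. Also,
$$J^{s+1}(x)-J^s(x)=\sum_{l=1}^d\big(AD_d^{s+1}W_d\cdots D_{l+1}^{s+1}W_{l+1}\big)(D_l^{s+1}-D_l^s)W_l\big(D_{l-1}^sW_{l-1}\cdots D_1^sW_1\big).$$
Only $s$-wide layers contribute. In such a layer, $D_l^{s+1}-D_l^s$ has at most $q_l=\lfloor42n_le^{-8s}\rfloor\ge k$ nonzero entries.

Fix an $s$-label, an $(s+1)$-label, a wide layer $l$ and a unit vector $v$. Apply the $l$-th summand to $v$. By (2), each of the two outer products expands the vector it acts on by at most $e^s$, except with probability $2e^{-cs^2/\tau}$.

The vector $a$ entering $W_l$ is $\mathcal F_{l-1}$-measurable. We have $\binom{n_l}{q_l}\le e^{8q_ls}$ and, for large $C'$, $\Pr(\chi^2_{q}>C'qs)\le e^{-C'qs/4}$. So, except with probability $e^{-(C'/4-8)ks}$, every restriction of $W_la$ to $q_l$ coordinates has norm at most $\sqrt{42C's}\,e^{-4s}\|a\|$.

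Take a union bound over the labels, $l$, and $v$ in a $1/2$-net. For every unit $x$ we obtain
$$\|J^{s+1}(x)-J^s(x)\|\le Cd\sqrt s\,e^{-2s}.$$
Summing over $s$ gives $\|J(x)-J^{s_0}(x)\|\le\varepsilon$.

Now let $x,x'$ be unit vectors with $\|x-x'\|\le c_*/d$, and put $J_0=J(\pi_{s_0}x)$. By (4), $\|J_0^TJ_0-I\|\le2\varepsilon$, and both $J(x)$ and $J(x')$ lie within $\varepsilon+2\sqrt\varepsilon$ of $J_0$. This proves the main claim, since $J$ is invariant under positive scaling. The consequences follow from (3) and $F(x)=J(x)x$. ∎

## 4. Propagation of arrays of angles

### 4.1 The mean angle map

Let $u,u'$ be unit vectors at angle $\theta$, and put $s=1-\cos\theta$. The arc-cosine formula [8] states that
$$\tfrac12\mathbb E\big(\sigma(\langle g,u\rangle)-\sigma(\langle g,u'\rangle)\big)^2=f(s):=s-\frac{\sin\theta-\theta\cos\theta}{\pi}.$$
Note that $f'(s)=1-\theta/\pi$. In the coordinate $U=s^{-1/2}$ this map becomes $T(U)=f(U^{-2})^{-1/2}$. Write $T^j$ for its iterates.

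**Lemma 4.** Uniformly in $j\ge0$, $U\ge3/4$ and $1\le q\le4$,
$$U+cj\le T^j(U)\le U+Cj,\qquad(T^j)'(U)\ge c,\qquad|(T^j)^{(q)}(U)|\le CU^{1-q}.$$

*Proof.* Put $z=1/U$, so that $\theta=2\arcsin(z/\sqrt2)$. Then $f(z^2)=z^2(1-z\chi(z))$, where $\chi$ is smooth and positive on $[0,4/3]$. Hence $T(U)=U+b(1/U)$, with $b$ smooth and positive on that interval. This gives the first claim.

Since $T'>0$, the function $\ell=\log T'$ equals $U^{-2}$ times a smooth function of $1/U$. Thus $|\ell^{(q)}(U)|\le C_qU^{-2-q}$. The sum
$$\log(T^j)'=\sum_{i<j}\ell\circ T^i$$
is therefore uniformly bounded, so $c\le(T^j)'\le C$.

Suppose the derivative bound holds through order $q$. The chain rule gives $|(\ell\circ T^i)^{(q)}(U)|\le C\,T^i(U)^{-2}U^{-q}$. Summing over $i$ gives $|(\log(T^j)')^{(q)}(U)|\le CU^{-q}$, and similarly at lower orders. Exponentiating proves the bound at order $q+1$. ∎

### 4.2 A norm on arrays

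Fix $N\ge1$. An *array* is a family $(X_{ab})$ indexed by distinct $a,b\in\{0,\dots,N\}$. We view it as a matrix by setting every diagonal entry equal to $X_{01}$. Functions and products of arrays are always taken entrywise, which respects this convention.

A *contrast* is a unit vector in $\mathbb R^{N+1}$ whose entries sum to zero. For a vector $v$, let $\operatorname{osc}(v)$ be its Euclidean distance from the constant vectors. Define:

- $|X|_\infty=\max_{a,b}|X_{ab}|$;
- $[X]_1$, the largest oscillation of a row or column of $X$;
- $[X]_2=\sup v^TXw$, over contrasts $v,w$.

For $\Lambda\ge1$, put
$$\|X\|_\Lambda=\max\big\{|X|_\infty,\ [X]_1/\sqrt\Lambda,\ [X]_2/\Lambda\big\}.$$
For a tuple of arrays, take the maximum over its components.

The norm is the supremum of three kinds of *basic functionals*: signed entries, rows or columns tested against a contrast and divided by $\sqrt\Lambda$, and the maps $X\mapsto v^TXw/\Lambda$. Their convex hull is the dual unit ball. Using $1/4$-nets of contrasts, a fixed family of $e^{CN}$ of them determines the norm within a factor 2.

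**Lemma 5.**

(a) $[XX']_1\le|X|_\infty[X']_1+|X'|_\infty[X]_1$.

(b) Let $X$ be a tuple of at most five arrays with $[X]_1\le K\sqrt\Lambda$ and $[X]_2\le K\Lambda$. Let $\Phi$ have first and second derivatives bounded by $K$ on a convex set containing the entries of $X$. Then $[\Phi(X)]_1\le C_K\sqrt\Lambda$ and $[\Phi(X)]_2\le C_K\Lambda$.

(c) $\|XX'\|_\Lambda\le C\|X\|_\Lambda\|X'\|_\Lambda$.

*Proof.* Part (a) and the first bound in (b) follow from
$$\operatorname{osc}(v)^2=\frac1{2(N+1)}\sum_{a,b}(v_a-v_b)^2.$$

For the second bound, write $X_{ab}=\mu+p_a+q_b+E_{ab}$. Here $\mu$ is the overall mean, $\mu+p_a$ is the mean of row $a$, and $\mu+q_b$ is the mean of column $b$. The vector $p$ is an average of centered columns, and $q$ is an average of centered rows. So $p$, $q$, and all rows and columns of $E$ have Euclidean norm at most $C_K\sqrt\Lambda$.

Integrate $\partial_s\partial_t\Phi(\mu+sp_a+tq_b+stE_{ab})$ over $[0,1]^2$. The argument of $\Phi$ stays in the convex hull of the entries. We get
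$$\Phi(X_{ab})=\Phi(\mu+p_a)+\Phi(\mu+q_b)-\Phi(\mu)+D\Phi(\mu)E_{ab}+R_{ab},$$
where $|R_{ab}|\le C_K(|p_a|+|E_{ab}|)(|q_b|+|E_{ab}|)$.

Test this identity against contrasts $v,w$. The first three terms vanish, and the fourth contributes at most $C_K[X]_2$. By Cauchy–Schwarz,
$$|v^TRw|\le C_K\Big(\sum_{a,b}w_b^2(|p_a|+|E_{ab}|)^2\Big)^{1/2}\Big(\sum_{a,b}v_a^2(|q_b|+|E_{ab}|)^2\Big)^{1/2}\le C_K\Lambda .$$

For (c), scale both arrays to norm one and apply (b) to multiplication. ∎

### 4.3 One neuron

Let $L,\Lambda,K\ge1$. Call unit vectors $u_0,\dots,u_N$ *$(L,\Lambda,K)$-regular* if the array
$$S_{ab}=L^2(1-\langle u_a,u_b\rangle)$$
has entries at least $1/K$ and satisfies $\|S\|_\Lambda\le K$. In the rest of Section 4, constants may depend on $K$.

**Lemma 6.** Let $u_0,\dots,u_N$ be $(L,\Lambda,K)$-regular.

(a) For every unit vector $o$, $\operatorname{osc}\big((\langle u_a,o\rangle)_a\big)\le C\sqrt\Lambda/L$.

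(b) Let $\varphi$ be $\sigma$ or the identity, let $g$ be standard Gaussian, and put $\phi_a=\varphi(\langle g,u_a\rangle)$. Let $X$ be one of the arrays
$$\phi_a^2,\qquad\phi_b^2,\qquad L(\phi_a^2-\phi_b^2),\qquad L^2(\phi_a-\phi_b)^2 .$$
Then $\|\ell(X)\|_{\psi_1}\le C$ for every $\ell$ in the dual unit ball of $\|\cdot\|_\Lambda$.

*Proof.* Let $\bar u$ be the mean of the $u_a$, and put $z_a=L(u_a-\bar u)$. For a contrast $w$,
$$\Big\|\sum_aw_az_a\Big\|^2=-\sum_{a\ne b}w_aw_bS_{ab}\le2K\Lambda.$$
Since $\sum_az_a=0$, it follows that
$$\Big\|\sum_aw_az_a\Big\|\le C\sqrt\Lambda\,\|w\|\qquad\text{for every }w.\tag{6}$$
Part (a) follows by duality.

For (b), choose a unit vector $o$ with $\bar u=\|\bar u\|o$. Put $\mu_a=\langle z_a,o\rangle$ and $\rho_a=\|z_a-\mu_ao\|$. Let $\rho^2$ be the mean of $\|z_a\|^2$. The identity
$$\|z_a\|^2+\rho^2=\frac2{N+1}\sum_{b\neq a}S_{ab}$$
gives $\rho\ge c$, $\|z_a\|\le C$ and $\sum_a(\|z_a\|^2-\rho^2)^2\le C\Lambda$. Also, $|\rho_a-\|z_a\||\le|\mu_a|$. Together with (a), these bounds yield
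$$\sum_a\big(\mu_a^2+(\rho_a-\rho)^2\big)\le C\Lambda.\tag{7}$$

Put $\zeta=\langle g,o\rangle$, $\bar\phi=\varphi(\|\bar u\|\zeta)$ and $Y_a=L(\phi_a-\bar\phi)$. Then $Y_a=h_\zeta(\langle g,z_a\rangle)$, where $h_\zeta$ is $\sqrt2$-Lipschitz, vanishes at zero, and does not depend on $a$. In particular, $\bar\phi$ and each $Y_a$ have subgaussian norm at most $C$. We claim that, for every contrast $w$,
$$\Big\|\sum_aw_aY_a^q\Big\|_{L^p}\le C\sqrt\Lambda\,p^{q/2}\qquad(q\in\{1,2\},\ p\ge2).\tag{8}$$

Given $\zeta$, the variable $\langle g,z_a\rangle$ has the law of $\mu_a\zeta+\rho_a\gamma$, with $\gamma\sim N(0,1)$. Therefore
$$\big|\mathbb E[Y_a^q\mid\zeta]-\mathbb E_\gamma h_\zeta(\rho\gamma)^q\big|\le C(1+|\zeta|)^q\big(|\mu_a|+|\rho_a-\rho|\big).$$
By (7) and $\sum_aw_a=0$, the conditional mean of the sum in (8) is at most $C\sqrt\Lambda(1+|\zeta|)^q$ in absolute value.

By (6), the gradient of that sum in the directions orthogonal to $o$ has norm at most $C\sqrt\Lambda\,(\sum_aw_a^2Y_a^{2q-2})^{1/2}$. The $L^p$ norm of this expression is at most $C\sqrt\Lambda\,p^{(q-1)/2}$. The Maurey–Pisier inequality [15] states that, for locally Lipschitz $H$,
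$$\|H(g)-\mathbb EH(g)\|_{L^p}\le C\sqrt p\,\big\|\,\|\nabla H(g)\|\,\big\|_{L^p}.$$
Applying it conditionally on $\zeta$ proves (8).

Each array in (b) is a linear combination, with bounded coefficients, of $\bar\phi^2$, $\bar\phi Y_a$, $Y_a^2$, $Y_aY_b$ and their transposes. First regard these as matrices with their natural diagonals. Their entries have $\psi_1$-norm at most $C$. By (8), a row or column tested against a contrast has $\psi_1$-norm at most $C\sqrt\Lambda$. Testing against two contrasts annihilates the first three matrices. For the last it gives $(\sum_av_aY_a)(\sum_bw_bY_b)$, which has $\psi_1$-norm at most $C\Lambda$.

Resetting the diagonal changes each test by a variable of $\psi_1$-norm at most $C$, because $|w_a|\le1$ and $\sum_a|v_aw_a|\le1$. This proves (b) for basic functionals, and convexity gives the general case. ∎

### 4.4 All layers

Here the input dimension is arbitrary, and $d=0$ is allowed. Given $L_0\ge1$, set
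$$M=d+2,\qquad L_i=L_0+i,\qquad\Lambda_i=ML_0/L_i\ge1\qquad(0\le i\le d+1).$$
For fixed unit inputs $p_0,\dots,p_N$, put
$$u_a^{(i)}=G_i(p_a)/\|G_i(p_a)\|,\qquad U^{(i)}_{ab}=\big(1-\langle u_a^{(i)},u_b^{(i)}\rangle\big)^{-1/2}.$$

**Proposition 7.** For every $K\ge1$ and $\varepsilon>0$ there are $K'=K'(K)$ and $c=c(K,\varepsilon)>0$ with the following property. Suppose the inputs are $(L_0,M,K)$-regular, their inner products are at least $-1/2$, and $(N+\log M)\tau\le c$.

(a) With probability at least $1-e^{-c/\tau}$, the vectors $u_a^{(d+1)}$ are defined and $(L_{d+1},\Lambda_{d+1},K')$-regular.

(b) For each fixed contrast $w$ with $w_0=0$, with probability at least $1-CMN^2e^{-c/(M\tau)}$,
$$\Big|\sum_bw_b\Big(U_{0b}^{(d+1)}-T^d(U_{0b}^{(0)})\Big)\Big|\le\varepsilon\sqrt M\,L_0 .$$

*Proof.* Let $T_i=T$ for $i\le d$, and let $T_{d+1}$ be the identity. Put $H_i=T^{\max(d-i,0)}$, so that $H_{i-1}=H_i\circ T_i$. We track $V^{(i)}=H_i(U^{(i)})$, the final array as predicted from layer $i$. The definitions give
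$$L_i\|X\|_{\Lambda_j}\le L_j\|X\|_{\Lambda_i}\quad(i\le j),\qquad L_0\sqrt M\le L_i\sqrt{\Lambda_i}\le ML_0=L_i\Lambda_i.\tag{9}$$

Call layer $i$ *good* if $U^{(i)}$ is defined, has entries in $[3/4,\infty)$, and satisfies
$$\|V^{(i)}-V^{(0)}\|_{\Lambda_i}\le\varepsilon_0L_i.$$
Here $\varepsilon_0=\varepsilon_0(K)$ is small. Layer 0 is good.

**Step 1: good layers are regular.** By Lemma 4, the entries of $\bar U^{(i)}=T^{\min(i,d)}(U^{(0)})$ are comparable to $L_i$ and at least $\sqrt{2/3}>0.81$. Moreover, $H_i(\bar U^{(i)})=V^{(0)}$ and $H_i'\ge c$. So, for small $\varepsilon_0$, the entries of $U^{(i)}$ at a good layer are within 1% of those of $\bar U^{(i)}$. They are therefore comparable to $L_i$ and at least $0.8$.

Lemmas 4 and 5(b) give $[V^{(0)}]_1\le CL_0\sqrt M$ and $[V^{(0)}]_2\le CL_0M$. By (9), a good layer satisfies
$$[V^{(i)}/L_i]_1\le C\sqrt{\Lambda_i},\qquad[V^{(i)}/L_i]_2\le C\Lambda_i.$$
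By Lemma 4, the map $v\mapsto H_i^{-1}(L_iv)/L_i$ has bounded first and second derivatives on the interval spanned by the entries of $V^{(i)}/L_i$. Lemma 5(b) gives $\|U^{(i)}/L_i\|_{\Lambda_i}\le C$. Applying it again with $v\mapsto v^{-2}$ shows that the vectors $u_a^{(i)}$ are $(L_i,\Lambda_i,K')$-regular, with $K'=K'(K)$.

**Step 2: expansion of one layer.** Suppose layer $i-1$ is good. Write $L=L_{i-1}$, $\Lambda=\Lambda_{i-1}$ and $Q=T_i(U^{(i-1)})/L$. Then $\|Q\|_\Lambda\le C$, and the entries of $Q$ are at least $\max(c,0.8/L)$.

Let $v_a=\varphi(W_iu_a^{(i-1)})$, where $\varphi=\sigma$ for $i\le d$ and $\varphi$ is the identity for $i=d+1$. Put $\alpha_a=\|v_a\|^2-1$, and define a tuple of four arrays by
$$(\eta_i)_{ab}=\Big(\alpha_a,\ \ \alpha_b,\ \ L(\alpha_a-\alpha_b),\ \ \tfrac12L^2\|v_a-v_b\|^2-Q_{ab}^{-2}\Big).$$
Given $\mathcal F_{i-1}$, each component is an average of $n_i$ independent centered copies of an array from Lemma 6(b), up to a factor $1/2$.

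The identity $\|v_a-v_b\|^2=(\|v_a\|-\|v_b\|)^2+2\|v_a\|\|v_b\|(1-\langle\hat v_a,\hat v_b\rangle)$ gives $U^{(i)}=L\,\Xi(Q,\eta_i)^{-1/2}$, where
$$\Xi(q,z)=\frac{q^{-2}+z_4-\frac12z_3^2\big(\sqrt{1+z_1}+\sqrt{1+z_2}\big)^{-2}}{\sqrt{(1+z_1)(1+z_2)}}.$$
If $|\eta_i|_\infty$ is below a small constant, then $U^{(i)}$ is defined and within 1% of $LQ$, hence at least $3/4$. In that case
$$V^{(i)}-V^{(i-1)}=L\,\Phi(Q,\eta_i),\qquad\Phi(q,z)=\frac{H_i(L\,\Xi(q,z)^{-1/2})-H_i(Lq)}L .$$

We have $\Phi(q,0)=0$. By Lemma 4, $\Phi$ has uniformly bounded derivatives through order four on the relevant box. Taylor's formula with integral remainder gives
$$V^{(i)}-V^{(i-1)}=X_i+R_i,\qquad X_i=L\sum_l\Phi_l(Q)\,\eta_{i,l},\qquad R_i=L\sum_{l,l'}\Phi_{ll'}(Q,\eta_i)\,\eta_{i,l}\,\eta_{i,l'},$$
where $\Phi_l$ and $\Phi_{ll'}$ are bounded in $C^2$. By Lemma 5,
$$\|\Phi_l(Q)\|_\Lambda\le C,\qquad\|R_i\|_\Lambda\le CL\|\eta_i\|_\Lambda^2,\qquad[R_i]_1\le CL\sqrt\Lambda\,|\eta_i|_\infty\|\eta_i\|_\Lambda.\tag{10}$$

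**Step 3: proof of (a).** Define $\eta_i$ and $X_i$ by the formulas above if all layers before $i$ are good, and set them to zero otherwise. Then the $X_i$ are martingale differences.

Let $\ell$ lie in the dual unit ball of $\|\cdot\|_{\Lambda_j}$, and let $i\le j$. By (9), (10) and Lemma 5(c), the $\mathcal F_{i-1}$-measurable functional $Z\mapsto\ell(L_{i-1}\Phi_l(Q)Z)$ has norm at most $CL_j$ with respect to $\|\cdot\|_{\Lambda_{i-1}}$. By Lemma 6(b), inequality (1) thus applies to the variables $\ell(X_i)$ with $\psi_1$ bound $CL_j$.

Fix a small $\lambda=\lambda(K,\varepsilon)$. Apply both parts of (1), with a union bound over the layers and the $e^{CN}$ norming functionals. Outside an event of probability $CMe^{CN-c\lambda^2/\tau}$, for all $i$ and $j$,
$$\Big\|\sum_{i\le j}X_i\Big\|_{\Lambda_j}\le C\lambda L_j,\qquad\|\eta_i\|_{\Lambda_{i-1}}\le\frac{C\lambda}{\sqrt{n_i\tau}}\le C\lambda.\tag{11}$$

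Suppose (11) holds and all layers before $j$ are good. Step 2 then applies through layer $j$. By (9)–(11),
$$\|V^{(j)}-V^{(0)}\|_{\Lambda_j}\le C\lambda L_j+CL_j\sum_{i\le j}\frac{\lambda^2}{n_i\tau}\le\varepsilon_0L_j.$$
By induction every layer is good, and Step 1 proves (a).

**Step 4: proof of (b).** The functional $\ell(Z)=\sum_bw_bZ_{0b}$ has norm at most $\sqrt\Lambda$ with respect to $\|\cdot\|_\Lambda$. By (9) and the argument in Step 3, inequality (1) applies to $\ell(X_i)$ with $\psi_1$ bound $CML_0$.

Use (1) with $\lambda/\sqrt M$ in place of $\lambda$, both for this sum and for each entry of each $\eta_i$. Outside an event of probability $CMN^2e^{-c\lambda^2/(M\tau)}$,
$$\Big|\sum_i\ell(X_i)\Big|\le C\lambda\sqrt M\,L_0,\qquad|\eta_i|_\infty\le\frac{C\lambda}{\sqrt{Mn_i\tau}}.$$
On the intersection with (11), the last bound in (10) gives
$$\sum_i|\ell(R_i)|\le CML_0\sum_i\frac{\lambda^2}{\sqrt M\,n_i\tau}=C\lambda^2\sqrt M\,L_0.$$
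Since $V^{(d+1)}=U^{(d+1)}$ and $V^{(0)}=T^d(U^{(0)})$, taking $\lambda$ small proves (b). ∎

## 5. The algorithm and proof of Theorem 1

Put $M=d+2$ and $N=2kM$. Append $N+1$ independent columns with $N(0,1/n_1)$ entries to $W_1$. This is the algorithm's only randomness. It extends $F$ to a Gaussian network with new input directions $\mathbf e_0,\dots,\mathbf e_N$, without changing $F$ on $\mathbb R^k$.

Let $E=\mathbb R^k\oplus\mathbb R\mathbf e_0$, and let $J$ refer to the restriction of $F$ to $E$. Identify $\{1,\dots,N\}$ with the triples $(j,\pm,l)$, where $1\le j\le k$ and $1\le l\le M$.

The absolute constants $\gamma,\kappa,c_2$ are chosen below. Put $\delta=c_2d^{-3/2}$ and $r_*=c_*/(30d)$. To *round* a nonzero vector of $E$, normalize it, move to a nearest point of $(\delta/\sqrt{k+1})\mathbb Z^{k+1}$, and normalize again. This moves a unit vector by at most $\delta$. By a volume estimate, the set $\mathcal G$ of possible results has size at most $(C/\delta)^{k+1}$. It contains $\mathbf e_0$.

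If $y=0$, output $0$. Otherwise run the following two phases.

**Phase 1.** Start with $x=\mathbf e_0$ and $r=\sqrt2$. While $r>r_*$, do the following.

1. Choose an orthonormal basis $b_1,\dots,b_k$ of $x^\perp\cap E$ by a fixed rule.
2. For each $a=(j,\pm,l)$, let $p_a$ be the normalization of $x+\frac r4(\pm b_j+\mathbf e_a)$. Compute
$$u_a=\frac{F(p_a)}{\|F(p_a)\|},\qquad\tilde U_a=(1-\langle\hat y,u_a\rangle)^{-1/2},\qquad\Delta_j=\frac1M\sum_{l=1}^M\big(\tilde U_{(j,+,l)}-\tilde U_{(j,-,l)}\big).$$
3. Replace $x$ by the rounding of $x+\gamma r^2\sum_j\Delta_jb_j$, and replace $r$ by $(1-\kappa)r$.

**Phase 2.** Let $\bar x$ be the result of Phase 1. Put $B=J(\bar x)^T$ and
$$x_0=\frac{\|y\|}{\|F(\bar x)\|}\,\bar x,\qquad x_{t+1}=x_t+B\big(y-F(x_t)\big).$$
Output the projection of $x_t$ onto $\mathbb R^k$. Projecting does not increase the error.

Phase 1 has $O(\log2d)$ rounds of $N$ forward passes. Computing $B$ costs as much as $O(k)$ passes. This gives the stated running time.

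If $x^*=0$, then $y=0$ and the output is correct. By homogeneity, assume from now on that $\|x^*\|=1$ and $\|\xi\|\le\delta$.

### 5.1 The good event

Fix a $\delta$-net $\mathcal Z$ of the unit sphere of $\mathbb R^k$, of size at most $(3/\delta)^k$. Consider $x\in\mathcal G$, $z\in\mathcal Z$ and a radius $r$ used in Phase 1, with $\|x-z\|\le r$. Put $p_0=z$ and $L_0=2/r$. We check the hypotheses of Proposition 7.

Let $\omega=(1+r^2/8)^{1/2}$ and $z_j=\langle z,b_j\rangle$. Then $\sum_jz_j^2\le r^2$ and $\langle z,x\rangle\ge0$. Moreover,
$$\langle z,p_{(j,\pm,l)}\rangle=\frac{\langle z,x\rangle\pm rz_j/4}{\omega}\ge-\frac12,\qquad\frac r{4\omega}\le\|z-p_a\|\le2r\quad(a\ge1).\tag{12}$$
The lower bound on the distance comes from the $\mathbf e_a$ coordinate.

For distinct $a,b\ge1$, the inner product $\langle p_a,p_b\rangle$ is positive. The entry $S_{ab}=L_0^2(1-\langle p_a,p_b\rangle)$ equals $2/(4\omega^2)$ if $a$ and $b$ have different indices $j$. Otherwise it equals $1/(4\omega^2)$ or $3/(4\omega^2)$. Thus all entries of $S$ lie between positive absolute constants, and $S$ is a sum of:

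- a constant matrix, and bounded constants placed along row 0 and along column 0;
- a block-diagonal matrix with bounded entries and blocks of size at most $2M$;
- a matrix supported on row 0 and column 0, of Frobenius norm at most $C\sqrt M$ by (12).

Hence $[S]_1\le C\sqrt M$ and $[S]_2\le CM$. The inputs are therefore $(L_0,M,K)$-regular for an absolute $K$.

For a unit vector $v\in\mathbb R^k$, define a contrast by $w_0=0$ and $w_{(j,\pm,l)}=\pm v_j/\sqrt{2M}$. Let $\varepsilon$ be a small absolute constant. Impose both parts of Proposition 7 for all the triples $(x,z,r)$ above and all $v$ in a $1/2$-net. Also impose Proposition 3 on $E$.

There are at most $e^{Ck\log2d}$ choices of $(x,z,r,v)$. Under the hypothesis of Theorem 1, the total failure probability is therefore at most $e^{-c/(d\tau)}$. This event does not depend on $x^*$ or $\xi$.

### 5.2 Analysis of Phase 1

Choose $z\in\mathcal Z$ within $\delta$ of $x^*$. We prove by induction that $\|x-z\|\le r$. Initially this holds with equality.

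**Measurement noise.** Write $L=L_{d+1}$ and $\Lambda=\Lambda_{d+1}$. Since $r>r_*$, we have $L\le Cd$. Put $u_0=F(z)/\|F(z)\|$ and $q=\hat y-u_0$. Proposition 3 gives $\|y-F(z)\|\le3\delta$, and hence $\|q\|\le12\delta$.

For $a\ge1$, set $s_a=L^2(1-\langle u_0,u_a\rangle)$ and $\beta_a=-L^2\langle q,u_a\rangle$. Regularity of the outputs gives $c\le s_a\le C$ and $\operatorname{osc}(s)\le C\sqrt\Lambda$. Since $\langle q,u_0\rangle=-\|q\|^2/2$ and $\|u_a-u_0\|\le C/L$, we have $|\beta_a|\le C\delta L\le Cc_2$. Lemma 6(a) gives $\operatorname{osc}(\beta)\le C\delta L\sqrt\Lambda$.

For small $c_2$,
$$\tilde U_a-U^{(d+1)}_{0a}=L\big((s_a+\beta_a)^{-1/2}-s_a^{-1/2}\big)=L\beta_a\Psi(s_a,\beta_a),$$
where $\Psi$ is bounded and Lipschitz. As in Lemma 5(a), the oscillation of this vector is at most
$$C\delta L^2\sqrt\Lambda=C\delta L^{3/2}\sqrt{ML_0}\le Cc_2\sqrt M\,L_0.\tag{13}$$

**Finite differences.** Let $\Delta_j^0$ be defined like $\Delta_j$, with $T^d(U_{0a}^{(0)})$ in place of $\tilde U_a$. For the contrast $w$ associated with $v$,
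$$\langle v,\Delta-\Delta^0\rangle=\sqrt{2/M}\,\sum_{a\ge1}w_a\big(\tilde U_a-T^d(U_{0a}^{(0)})\big).$$
Proposition 7(b), inequality (13) and the net give
$$\|\Delta-\Delta^0\|\le C(\varepsilon+c_2)/r.\tag{14}$$

By Lemma 4, the derivative of $t\mapsto T^d((1-t)^{-1/2})$ is comparable to $r^{-3}$ between the two inner products in (12). The mean value theorem gives
$$r^2\Delta_j^0=\kappa_jz_j,\qquad\kappa_-\le\kappa_j\le\kappa_+,$$
for absolute constants $\kappa_\pm>0$. Choose $\gamma=1/\kappa_+$ and $\kappa=\kappa_-/(8\kappa_+)$.

**Contraction.** The ideal step $h=\gamma\sum_j\kappa_jz_jb_j$ is orthogonal to $x$. It satisfies $\|h\|^2\le\langle h,z\rangle$ and $\langle h,z\rangle\ge8\kappa\sum_jz_j^2$. Since $\langle x,z\rangle\ge0$, we also have $\sum_jz_j^2\ge\|x-z\|^2/2$. Hence
$$\|x+h-z\|^2\le\|x-z\|^2-\langle h,z\rangle\le(1-4\kappa)r^2\le(1-2\kappa)^2r^2.$$

The actual step is also orthogonal to $x$. Normalizing the updated vector is therefore projection onto the unit ball, which cannot increase its distance to $z$. By (14), the new distance after rounding is at most
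$$(1-2\kappa)r+C(\varepsilon+c_2)r+\delta.$$
Since $\delta\le Cc_2r$, this is at most $(1-\kappa)r$ for small absolute $\varepsilon$ and $c_2$. This completes the induction. Taking also $\delta\le r_*$, we obtain $\|\bar x-x^*\|\le2r_*$.

### 5.3 Analysis of Phase 2

Proposition 3 gives $\|y-F(\bar x)\|\le5r_*$ and $\|F(\bar x)\|\ge1/2$. Thus $x_0$ lies in the ball of radius $12r_*$ about $x^*$ in $E$. Every point of this ball has direction within $26r_*\le c_*/d$ of $\bar x$.

By (3) and Proposition 3, for $x_t$ in the ball,
$$\|x_{t+1}-x^*\|\le\tfrac12\|x_t-x^*\|+\|B\xi\|.$$
Since $\|B\xi\|\le\frac32\|\xi\|\le\frac32r_*$, the iterates stay in the ball. Therefore
$$\|x_t-x^*\|\le2^{-t}+2\|B\xi\|\le2^{-t}+3\|\xi\|.$$

Finally, suppose $\xi$ is independent of all the matrices. Write $J(x)=AJ_G(x)$. By (2) and a net, $\|J_G(x)\|\le C$ for all $x\in\mathcal G$, except with probability $e^{-c/\tau}$. Given the generator and $\xi$, each $J(x)^T\xi$ is then a centered Gaussian vector in $E$ with covariance at most $C\|\xi\|^2I/m$. A union bound over $\mathcal G$, which contains $\bar x$, gives
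$$\|B\xi\|\le C\sqrt{k\log(2d)/m}\,\|\xi\|,$$
with total additional failure probability at most $(2d)^{-k}$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

**(a)** Proposition 3 gives the upper bound. It also gives the lower bound when $x$ or $x'$ is zero. If $\|\hat x-\hat x'\|\le c_*/d$, then (3) yields
$$\|J(x)^T(F(x')-F(x))\|\ge\tfrac12\|x'-x\|,$$
which proves the lower bound in that case.

Now fix unit vectors $p_0,p_1$ at distance at least $c_*/(2d)$, and put $s=1-\langle p_0,p_1\rangle$. If $s\le3/2$, apply Proposition 7(a) with $N=1$, $L_0=2/\sqrt s\le Cd$ and $K=4$. Except with probability $e^{-c/\tau}$, the directions of $F(p_0)$ and $F(p_1)$ are at distance at least $c_3/d$, for an absolute $c_3>0$.

If $s>3/2$, then $f(s)>0.8$. By (1), except with probability $Ce^{-c/\tau}$, the normalized first-layer outputs have inner product in $[0,1/2]$. Applying Proposition 7(a) to the remaining layers gives the same conclusion.

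Take a union bound over all such pairs in a $(c_4/d)$-net of the sphere, where $c_4=\min(c_*/4,c_3/32)$. By Proposition 3, the direction of $F$ is 8-Lipschitz on the sphere. So whenever $\|\hat x-\hat x'\|>c_*/d$, the directions of $F(x)$ and $F(x')$ differ by at least $c_3/(2d)$. This gives
$$\|F(x)-F(x')\|\ge\frac{c_3\|F(x)\|}{4d}\ge\frac{c_3\|x\|}{8d}.$$

A least-squares solution $x$ satisfies $\|F(x)-F(x^*)\|\le2\|\xi\|$, so the recovery claim follows.

**(b)** Fix $x\neq0$, and let $J_i$ be the product of the first $i$ layers of $J(x)$. Expand $\det(J_i^TJ_i)$ by the Cauchy–Binet formula. Given $\mathcal F_{i-1}$, each squared $k\times k$ minor of $W_iJ_{i-1}$ has mean $k!\,n_i^{-k}\det(J_{i-1}^TJ_{i-1})$.

Changing the signs of rows of $W_i$ preserves these squared minors. If $i\le d$ and $G_{i-1}(x)\ne0$, averaging over the signs replaces each product of $k$ distinct squared diagonal entries of $D_i(x)$ by 1. If $G_{i-1}(x)=0$, then $J_i=0$. Therefore
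$$\mathbb E\det\big(J(x)^TJ(x)\big)\le\prod_{i=1}^{d+1}\binom{n_i}k\frac{k!}{n_i^k}\le e^{-k(k-1)\tau/2}.$$
By Markov's inequality, with probability at least $1-e^{-k}$ there is a unit vector $v$ with $\|J(x)v\|\le e^{1/2-(k-1)\tau/4}$.

Almost surely, $F$ agrees near $x$ with the linear map $J(x)$. Indeed, all preactivations are nonzero up to and including the first layer whose output vanishes, if there is one. After such a layer the network vanishes near $x$.

Take $x'=x+tv$ with $t>0$ small, and let $y=F(x')$. The decoder must return $x'$, because $y$ is a noiseless observation of $x'$. But $y$ is also an admissible observation of $x$, with noise $tJ(x)v$. Hence $t\le Kt\|J(x)v\|$, which proves (b). ∎
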